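\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\ts}{\otimes}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\phi}{\varphi}

\title[Quadratic curvature terms via Nakano's identity]{Bochner-Kodaira formulas with quadratic curvature terms via Nakano's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
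We give a short proof of the Bochner-Kodaira formula of Wang and Yang for $E$-valued $(p,q)$-forms on a K\"ahler manifold. The formula turns out to be Nakano's identity for $(n,q)$-forms with values in $K_M^{-1}\ts\Lambda^{p,0}T^*M\ts E$. We also shorten the passage from the formula to their vanishing theorems: the norm estimate is a single column-sum bound, and positivity of the curvature term needs no Lefschetz decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,h)$ be a Hermitian holomorphic vector bundle over a K\"ahler manifold $(M,\omega_g)$ of dimension $n$. On $W$-valued $(n,q)$-forms, the classical identity
\begin{equation}
\Delta_{\bp_W}=\Delta_{\p_W}+[\sqrt{-1}R^W,\Lambda]
\end{equation}
compares the $\bp$-Laplacian with the rough Laplacian of $\nabla^{0,1}$, and the curvature of $M$ does not appear \cite{Nak55,Dem}. For $(p,q)$-forms, the usual version of this comparison contains a Riemann term and a Ricci term; see Siu \cite{Siu82} and the recent account of Huang \cite{Hua26}.

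The curvature of $M$ can also be regarded as an operator on symmetric tensors, following Calabi and Vesentini \cite{CV60}. Ogiue and Tachibana \cite{OT80} expressed the Weitzenb\"ock term of a real form through this operator. Broder, Nienhaus, Petersen, Stanfield and Wink \cite{BNPSW25} supplied a proof and derived vanishing theorems, using the method of Petersen and Wink \cite{PW21}. Wang and Yang \cite{WY25} established such a formula for bundle-valued forms of every bidegree. In this paper we give simpler proofs of their formula and of its applications.

\subsection{The formula and its applications}
Let $(E,h)$ be a Hermitian holomorphic vector bundle over $M$. The \emph{symmetrized curvature operator} $\mathcal R$ on $\Sym^2T^{1,0}M$ and the operator $\mathfrak R^E$ on $T^{1,0}M\ts E$ are given by
\begin{equation}
\la\mathcal Ra,b\ra=R_{i\bar kj\bar l}\,a^{ij}\overline{b^{kl}},\qquad
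\la\mathfrak R^Eu,w\ra=R^E_{i\bar k\alpha\bar\beta}\,u^{i\alpha}\overline{w^{k\beta}}.
\end{equation}
Symmetric tensors carry the tensor norm. Nakano positivity of $E$ means that $\mathfrak R^E>0$. For $\phi\in\Om^{p,q}(M,E)$ and $(1,0)$-forms $\alpha,\beta$, put
\begin{equation}
\mathbb S_\phi(\alpha)=\iota_{\alpha_\sharp}\phi,\qquad
\T_\phi(\alpha,\beta)=\iota_{\beta_\sharp}(\alpha\wedge\phi)+\iota_{\alpha_\sharp}(\beta\wedge\phi),
\end{equation}
where $\iota$ is contraction and $(dz^i)_\sharp=g^{i\bar j}\p/\p\bar z^j$. Thus $\mathbb S_\phi$ is a section of $(T^{1,0}M\ts E)\ts\Lambda^{p,q-1}T^*M$, and $\T_\phi$ is a section of $\Sym^2T^{1,0}M\ts\Lambda^{p+1,q-1}T^*M\ts E$. Let $F=\Lambda^{p,q}T^*M\ts E$. We write $\bp_F$ for the $(0,1)$-part of its induced connection, and $\Delta_{\bp_F}=\bp_F^*\bp_F$ on sections of $F$.

The main theorem is the following \cite[Theorem 1.1]{WY25}.

\begin{thm}\label{main}
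On any K\"ahler manifold, every $\phi\in\Om^{p,q}(M,E)$ satisfies, at each point,
\begin{equation}\label{BK}
\la\Delta_{\bp_E}\phi,\phi\ra=\la\Delta_{\bp_F}\phi,\phi\ra
+\frac14\la(\mathcal R\ts\Id)\T_\phi,\T_\phi\ra
+\la(\mathfrak R^E\ts\Id)\mathbb S_\phi,\mathbb S_\phi\ra .
\end{equation}
\end{thm}

For the trivial line bundle the last term is absent, which gives \cite[Theorem 1.2]{WY25}. The applications depend on an estimate for $\T_\phi$. Let $L=\omega_g\wedge\cdot$ and $\Lambda=L^*$.

\begin{thm}\label{estimate}
Let $0\le k\le\min\{p,q\}$ with $2k<p+q$. If $\phi=L^k\psi$ with $\psi\in\Om^{p-k,q-k}(M)$, then for every $v\in\Sym^2T^{*1,0}M$,
\begin{equation}\label{est}
|\T_\phi(v)|^2\le\frac{4(p-k+1)(q-k)}{p+q-2k}\,|v|^2|\phi|^2 .
\end{equation}
\end{thm}

This contains both inequalities of \cite[Theorem 1.3]{WY25}, the first being the case $k=0$. We do not need $\psi$ to be primitive.

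Let $m\ge1$ be an integer. The operator $\mathcal R$ is \emph{$m$-positive} if its $m$ lowest eigenvalues have positive sum at every point. For scalar-valued $(p,q)$-forms write $\mathbb B^{p,q}(\phi,\psi)=\la(\mathcal R\ts\Id)\T_\phi,\T_\psi\ra$. For $q\ge1$ set
\begin{equation}
C(p,q)=\frac{(n-p+1)(p+q)}{2(p+1)},\qquad
\mu(p,q)=\begin{cases}\frac{n-p+q}{2}&\text{if $q\le p+1$ and $p\le \frac n2$,}\\[2pt] C(p,q)&\text{otherwise.}\end{cases}
\end{equation}
The five cases of \cite[Theorem 1.4]{WY25} then combine into one statement.

\begin{thm}\label{positive}
Let $q\ge1$, and let $\mathcal R$ be $m$-positive with $m\le\mu(p,q)$. If $q>p$, then $\mathbb B^{p,q}$ is positive definite. If $q\le p$, then $\mathbb B^{p,q}$ is semi-positive, and its null space is $L^q\Om^{p-q,0}(M)$.
\end{thm}

The next two results are \cite[Theorem 1.5, Corollary 1.6 and Theorem 1.7]{WY25}. The last assertion of Theorem \ref{vanishing} was first proved in \cite{BNPSW25}.

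\begin{thm}\label{vanishing}
Let $M$ be compact and connected, and let $\mathcal R$ be $m$-positive.
\begin{enumerate}
\item If $q\ge p+2$ and $m\le C(p,q)$, then $H^{p,q}_{\bp}(M,\C)=0$.
\item If $m\le\frac{n+1}2$, then $H^{p,p+1}_{\bp}(M,\C)=0$ for all $p$.
\item If $m\le\frac n2$, then $H^{p,p}_{\bp}(M,\C)=\C$ for $0\le p\le n$.
\end{enumerate}
In particular, if $m\le\frac n2$, then $H^*(M,\C)\cong H^*(\C\mathbb P^n,\C)$ as rings.
\end{thm}

\begin{thm}\label{bundle}
Let $M$ be compact, $E$ Nakano positive and $q\ge1$. Suppose that $p=n$, or that $\mathcal R$ is $m$-positive with $m\le\mu(p,q)$. Then $H^{p,q}_{\bp}(M,E)=0$.
\end{thm}

\subsection{The proofs and their relation to earlier work}
In \cite{WY25}, Theorem \ref{main} is proved by expanding both Laplacians in coordinates, computing the curvature action on all indices of $\phi$, and merging the resulting Riemann and Ricci terms. Our observation is that the theorem follows from its classical case $p=n$. An $E$-valued $(p,q)$-form is an $(n,q)$-form with values in
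\begin{equation}\label{W}
W=K_M^{-1}\ts\Lambda^{p,0}T^*M\ts E\cong\Lambda^{n-p}T^{1,0}M\ts E,
\end{equation}
and the two curvature terms of \eqref{BK} together are the Nakano form of $W$. No cancellation is left to check. We include the short proof of the case $p=n$. The identification \eqref{W} is standard in $L^2$ theory \cite{Dem}; Takakura \cite{Tak26} has recently used it to compute the curvature term of the Fubini-Study metric.

The longest argument in \cite{WY25} is the proof of Theorem \ref{estimate}. It splits the space of forms into blocks, proves the estimate on model blocks, and transfers it to the others. We bound the column sums of one matrix after a diagonal rescaling, in the manner of Gershgorin's theorem \cite[\S6.1]{HJ85}. The constant in \eqref{est} also occurs in C.~N.~Yang's bound for pairs of fermions \cite{Yan62}, which we do not use. For Theorem \ref{positive} we apply powers of $\Lambda$ to a single eigenvector. This replaces the Lefschetz decomposition and the computation of the norms $|L^k\psi|$.

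Several ingredients of Sections \ref{sec:est} and \ref{sec:pos} are taken from \cite{WY25}: the use of Takagi's factorization, the commutation with $L$ and $\Lambda$, the value of $|\T_\phi|^2$, and Lemma \ref{numbers}. Our rescaling exponent $\theta$ appears there as an averaging weight. The inequality \eqref{weights} is the eigenvalue argument of \cite{PW21}. Apart from textbook facts, everything we use is proved below. The formulas for $\Delta_d$ in \cite[Theorems 1.8 and 1.9]{WY25} are separate results and are not treated here.

\section{Contraction operators and curvature}

We compute at a point $x$ where $g_{i\bar j}=\delta_{ij}$, and sum over repeated indices. The monomials $dz^I\wedge d\bar z^J$ form an orthonormal basis of $V^{p,q}=\Lambda^{p,q}T_x^*M$. Let $\e_i=dz^i\wedge\cdot$ and $\e_{\bar i}=d\bar z^i\wedge\cdot$. Their adjoints are the contractions $\iota_i$ and $\iota_{\bar i}$. We have
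\begin{equation}\label{car}
\e_i\iota_j+\iota_j\e_i=\delta_{ij}=\e_{\bar i}\iota_{\bar j}+\iota_{\bar j}\e_{\bar i},
\end{equation}
and all other pairs of these operators anticommute. Moreover $\Lambda=\sqrt{-1}\,\iota_j\iota_{\bar j}$, and
\begin{equation}\label{ST}
\mathbb S_\phi(dz^i)=\iota_{\bar i}\phi,\qquad
\T_\phi(dz^i,dz^j)=-(\e_j\iota_{\bar i}+\e_i\iota_{\bar j})\phi .
\end{equation}

Let $W$ be a Hermitian holomorphic vector bundle. We denote by $\nabla$ every connection induced by the Chern connections, and by $\nabla_i\nabla_{\bar k}$ the components of the second covariant derivative. The curvature of $W$ is $R^W_{i\bar k}=[\nabla_i,\nabla_{\bar k}]\in\mathrm{End}(W_x)$. For the tangent bundle, $R_{i\bar k}\p_j=R_{i\bar kj\bar l}\p_l$. The K\"ahler condition makes $R_{i\bar kj\bar l}$ symmetric in $i,j$ and in $k,l$.

On $W$-valued forms we have the standard formulas
\begin{equation}\label{first}
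\p_W=\e_i\nabla_i,\quad \bp_W=\e_{\bar k}\nabla_{\bar k},\quad \bp_W^*=-\iota_{\bar i}\nabla_i,\quad
\p_W\bp_W+\bp_W\p_W=\e_i\e_{\bar k}R^W_{i\bar k}.
\end{equation}
The first two say that $\nabla$ is torsion free, the third follows by integration by parts, and the fourth is the definition of curvature. The same integration by parts gives $\Delta_{\bp_F}=-\nabla_i\nabla_{\bar i}$. Exterior multiplication and contraction are parallel operations, so $\nabla$ may be moved across them.

\section{The Bochner-Kodaira formula as a case of Nakano's identity}

In this section we prove Theorem \ref{main}. We first recall Nakano's identity \cite{Nak55} and its proof.

\begin{lemma}\label{nakano}
On $W$-valued $(n,q)$-forms, $\Delta_{\bp_W}=-\nabla_i\nabla_{\bar i}+\e_{\bar k}R^W_{i\bar k}\iota_{\bar i}$.
\end{lemma}

\begin{proof}
Put $\Lambda_0=\iota_j\iota_{\bar j}$. By \eqref{car}, $[\Lambda_0,\bp_W]=\iota_k\nabla_{\bar k}$. In holomorphic degree $n$ we have $\e_i\iota_j=\delta_{ij}$, and hence $\bp_W^*=-\p_W\Lambda_0$. Therefore, in this degree,
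\begin{align*}
\Delta_{\bp_W}&=-\p_W[\Lambda_0,\bp_W]-(\p_W\bp_W+\bp_W\p_W)\Lambda_0\\
&=-\e_i\iota_k\nabla_i\nabla_{\bar k}+\e_{\bar k}R^W_{i\bar k}\,\e_i\iota_j\iota_{\bar j}
=-\nabla_i\nabla_{\bar i}+\e_{\bar k}R^W_{i\bar k}\iota_{\bar i}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W=K_M^{-1}\ts\Lambda^{p,0}T^*M\ts E$. Identify $E$-valued $(p,q)$-forms with $W$-valued $(n,q)$-forms by
\[
(\beta\wedge\alpha)\ts s\longmapsto(\beta\wedge\kappa)\ts(\kappa^{-1}\ts\alpha\ts s),
\]
where $\beta$ has type $(0,q)$, $\alpha$ has type $(p,0)$, and $\kappa$ is any local frame of $K_M$. This isometry commutes with $\nabla$, $\e_{\bar k}$ and $\iota_{\bar k}$. By \eqref{first}, it carries $\Delta_{\bp_E}$ to $\Delta_{\bp_W}$.

The curvature of $K_M^{-1}$ is the trace $R_{i\bar kj\bar j}$. That of $\Lambda^{p,0}T^*M$ is the derivation $-R_{i\bar kj\bar l}\e_j\iota_l$. So by \eqref{car},
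\begin{equation}\label{RW}
R^W_{i\bar k}=R_{i\bar kj\bar l}(\delta_{jl}-\e_j\iota_l)+R^E_{i\bar k}
=R_{i\bar kj\bar l}\,\e_l^*\e_j+R^E_{i\bar k}.
\end{equation}
The operator $\e_l^*\e_j$ commutes with $\beta\wedge\cdot$, so it may be applied to the whole form in place of $\alpha$. Lemma \ref{nakano} now reads
\[
\la\Delta_{\bp_E}\phi-\Delta_{\bp_F}\phi,\phi\ra
=R_{i\bar kj\bar l}\la\e_j\iota_{\bar i}\phi,\e_l\iota_{\bar k}\phi\ra
+\la R^E_{i\bar k}\iota_{\bar i}\phi,\iota_{\bar k}\phi\ra .
\]
By \eqref{ST} and the symmetry of $R_{i\bar kj\bar l}$ in $i,j$ and in $k,l$, the two terms on the right are the two curvature terms of \eqref{BK}.
\end{proof}

\begin{remark}
For $q=1$, the proof shows that $\frac14\mathbb B^{p,1}$ is the Nakano form of $\Lambda^{n-p}T^{1,0}M$. Since $\mu(p,1)=\frac{n-p+1}2$, Theorem \ref{positive} says in this case that $\Lambda^rT^{1,0}M$ is Nakano semi-positive whenever $\mathcal R$ is $m$-positive with $2m\le r+1$.
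\end{remark}

\section{Proof of Theorem \ref{estimate}}\label{sec:est}

For a symmetric tensor $v=v_{ij}\,dz^i\ts dz^j$ put $A_v=v_{ij}\e_j\iota_{\bar i}$. By \eqref{ST}, $\T_\phi(v)=-2A_v\phi$.

\begin{lemma}\label{commute}
The operators $A_v$ and $A_v^*$ commute with $L$ and $\Lambda$.
\end{lemma}

\begin{proof}
Both $A_v$ and $A_v^*=\overline{v_{ij}}\,\e_{\bar i}\iota_j$ are derivations of the exterior algebra. They annihilate $\omega_g$ because $v$ is symmetric. Hence they commute with $L$. Now take adjoints.
\end{proof}

\begin{lemma}\label{column}
If $p+q>0$, the eigenvalues of $A_v^*A_v$ on $V^{p,q}$ are at most $c|v|^2$, where $c=\frac{(p+1)q}{p+q}$.
\end{lemma}

\begin{proof}
For $q=0$ we have $A_v=0$. For $q\ge1$ put $\theta=\frac{q-1}{p+q}\in[0,1)$, so that
\[
1+p\theta=q(1-\theta)=c.
\]
By Takagi's factorization \cite[\S4.4]{HJ85}, a unitary change of coordinates makes $v$ diagonal with nonnegative entries $\sqrt{t_i}$. Then $|v|^2=\sum t_i$ and $A_v=\sum\sqrt{t_i}A_i$, where $A_i=\e_i\iota_{\bar i}$ (no sum). By continuity we may assume that all $t_i>0$. Conjugation by the algebra automorphism $dz^i\mapsto t_i^{\theta-1/2}dz^i$, $d\bar z^i\mapsto d\bar z^i$ turns $A_v^*A_v$ into
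\begin{equation}\label{conj}
\sum_{i,j}t_i^{1-\theta}t_j^{\theta}\,A_i^*A_j .
\end{equation}
Fix a monomial $dz^I\wedge d\bar z^J\in V^{p,q}$, and let $P=I\setminus J$ and $Q=J\setminus I$. The operator $A_i^*A_j$ sends it to a monomial, up to sign, if $j\in Q$ and $i\in P\cup\{j\}$, and to zero otherwise. We have $t_i^{1-\theta}t_j^\theta\le(1-\theta)t_i+\theta t_j$, $|P|\le p$ and $|Q|\le q$. So the absolute values in the corresponding column of \eqref{conj} sum to at most
\[
\sum_{j\in Q}\Big(t_j+\sum_{i\in P}t_i^{1-\theta}t_j^\theta\Big)
\le(1+p\theta)\sum_{j\in Q}t_j+q(1-\theta)\sum_{i\in P}t_i\le c|v|^2 .
\]
No eigenvalue of a matrix exceeds its largest absolute column sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Expand $\psi$ in eigenvectors of the Hermitian operator $A_v^*A_v$ and apply $L^k$. By Lemma \ref{commute}, $\phi$ is a sum of eigenvectors whose eigenvalues already occur on $V^{p-k,q-k}$. Since $|\T_\phi(v)|^2=4\la A_v^*A_v\phi,\phi\ra$, Lemma \ref{column} in bidegree $(p-k,q-k)$ gives \eqref{est}.
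\end{proof}

\section{Proofs of Theorem \ref{positive}, Theorem \ref{vanishing} and Theorem \ref{bundle}}\label{sec:pos}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\mathcal R$ at $x$, and let $\{v_\nu\}$ be the basis dual to an orthonormal eigenbasis. Then
\begin{equation}\label{B}
\mathbb B^{p,q}(\phi,\phi)=\sum_\nu\lambda_\nu|\T_\phi(v_\nu)|^2=\la B\phi,\phi\ra,
\qquad B=4\sum_\nu\lambda_\nu A_{v_\nu}^*A_{v_\nu}.
\end{equation}
The operator $B$ is Hermitian and preserves bidegrees. By Lemma \ref{commute} it commutes with $L$ and $\Lambda$.

\begin{lemma}\label{primitive}
Let $q\ge1$, and let $\mathcal R$ be $m$-positive with $m\le C(p,q)$. Then $\la B\phi,\phi\ra>0$ for every nonzero $\phi\in V^{p,q}$ with $\Lambda\phi=0$.
\end{lemma}

\begin{proof}
Put $w_\nu=|\T_\phi(v_\nu)|^2$ and $b=\frac{4(p+1)q}{p+q}|\phi|^2$. Theorem \ref{estimate} gives $w_\nu\le b$. On $V^{p,q}$ we have $\iota_j\e_j=n-p$ and $\e_{\bar i}\iota_{\bar i}=q$, while $\iota_i\iota_{\bar i}\phi=0$. Hence \eqref{ST} and \eqref{car} give
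\begin{align*}
\sum_\nu w_\nu=|\T_\phi|^2
&=2\sum_{i,j}|\e_j\iota_{\bar i}\phi|^2
+2\sum_{i,j}\la(\delta_{ij}-\e_j\iota_i)\iota_{\bar i}\phi,\iota_{\bar j}\phi\ra\\
&=2q(n-p)|\phi|^2+2q|\phi|^2=C(p,q)\,b\ge mb .
\end{align*}
Since $\lambda_m>0$,
\begin{equation}\label{weights}
\sum_\nu\lambda_\nu w_\nu\ge\lambda_m\sum_\nu w_\nu+\sum_{\nu\le m}(\lambda_\nu-\lambda_m)w_\nu
\ge b(\lambda_1+\dots+\lambda_m)>0 ,
\end{equation}
which proves the lemma.
\end{proof}

\begin{lemma}\label{numbers}
For $q\ge1$, $\mu(p,q)$ is the minimum of $C(p-k,q-k)$ over $0\le k\le\min\{p,q-1\}$.
\end{lemma}

\begin{proof}
With $y=p-k+1$ and $d=q-p-2$,
\[
2C(p-k,q-k)=2(n+2)-d-2y+\frac{(n+2)d}{y}.
\]
If $d\ge0$, this decreases in $y>0$, so the minimum is at $k=0$. If $d<0$, it is concave, so the minimum is at $k=0$ or $k=q-1$. The value of $C(p-k,q-k)$ at $k=q-1$ is $\frac{n-p+q}2$, and
\[
C(p,q)-\frac{n-p+q}2=\frac{(q-1)(n-2p)}{2(p+1)}.\qedhere
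\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The space $V^{p,q}$ is the orthogonal sum of the image of $L^q$ and the kernel of its adjoint $\Lambda^q$. Both summands are invariant under $B$. The first is $L^qV^{p-q,0}$, which is zero if $q>p$. The operator $B$ vanishes on it, because $B=0$ on $V^{p-q,0}$.

Let $\phi$ be an eigenvector of $B$ in the second summand, and let $k$ be the largest integer with $\Lambda^k\phi\ne0$. Then $k\le\min\{p,q-1\}$, and $\Lambda^k\phi\in V^{p-k,q-k}$ is a primitive eigenvector with the same eigenvalue. Lemma \ref{numbers} gives $m\le C(p-k,q-k)$, so this eigenvalue is positive by Lemma \ref{primitive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
For a harmonic $(p,q)$-form $\phi$, integration of \eqref{BK} gives
\[
0=\|\bp_F\phi\|^2+\frac14\int_M\mathbb B^{p,q}(\phi,\phi)\,\frac{\omega_g^n}{n!}.
\]
Thus (1) follows from Theorem \ref{positive}. Since $h^{p,q}=h^{n-q,n-p}$, in (2) and (3) we may assume $p\le\frac n2$. Then $\mu(p,p+1)=\frac{n+1}2$, and (2) follows in the same way. Part (3) is clear for $p=0$. For $p\ge1$ we have $\mu(p,p)=\frac n2$, so $\phi=f\omega_g^p$ and $\bp_F\phi=0$. Hence $f$ is holomorphic, and therefore constant. Conversely, $\omega_g^p$ is harmonic.

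Finally, let $m\le\frac n2$. If $q\ge p+2$ and $p+q\le n$, then $C(p,q)\ge n-p+1>m$. By (1), (2), (3) and the Hodge symmetries, the powers of $[\omega_g]$ span $H^*(M,\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
On $E$-valued forms, the middle term on the right of \eqref{BK} is $\frac14\la(B\ts\Id_E)\phi,\phi\ra$. It vanishes if $p=n$, and in the other case it is nonnegative by Theorem \ref{positive}. If $\phi$ is harmonic, integration of \eqref{BK} and $\mathfrak R^E>0$ force $\mathbb S_\phi=0$. Since $|\mathbb S_\phi|^2=q|\phi|^2$, we conclude that $\phi=0$.
\end{proof}

\end{document}
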